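\documentclass[11pt]{article}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\diag}{\mathrm{diag}}
\begin{document}
\title{Residual symmetries of finite order:\\ all rational and quadratic columns of the lepton mixing matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Residual symmetries with $T^m=S^2=(ST)^n=1$ fix one column of the lepton mixing matrix through an equation in six roots of unity. Grimus solved this equation for the column TM$_1$. We treat arbitrary zero-free columns and do not assume a finite flavour group. Except for the bimaximal one, every column has finitely many solutions, with orders bounded explicitly by the column. The only rational columns are TM$_1$, TM$_2$ and the bimaximal one. There are exactly 68 columns whose squared moduli generate a quadratic field. Six of them are compatible with the data, and all six lie closer than TM$_1$ to the solar angle measured by JUNO.
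\end{abstract}

\section{Introduction}

With 207 days of data, JUNO has determined the solar mixing angle to be $s_{12}^2=0.3036\pm0.0064$ \cite{juno}. This is a severe test for the two columns of tri-bimaximal mixing that survived the measurement of $\theta_{13}$ \cite{albright}. In terms of squared moduli, these two and the bimaximal column are
\begin{equation}
\mathrm{TM}_1=\left(\tfrac23,\tfrac16,\tfrac16\right),\qquad
\mathrm{TM}_2=\left(\tfrac13,\tfrac13,\tfrac13\right),\qquad
\mathrm{BM}=\left(\tfrac12,\tfrac14,\tfrac14\right).
\end{equation}
For $s_{13}^2=0.022$, TM$_1$ gives $s_{12}^2=0.318$ and TM$_2$ gives $0.341$. These values are too large by $2.3\sigma$ and $5.8\sigma$, respectively.

Fixed columns arise from residual symmetries of the mass matrices \cite{lam}. Hernandez and Smirnov \cite{HS} showed that the von Dyck relations alone tie such a column to six roots of unity. Their equation can be read in two directions. Starting from a group, one computes columns; this has been done in scans of finite groups \cite{scans}. In the recent compilation \cite{dutta}, no column comes closer to the JUNO value than TM$_1$. Starting from a column, one asks for all symmetries that enforce it. Grimus \cite{grimus} answered this question for TM$_1$ and found $S_4$, up to a cyclic factor. Roots of unity were also used by Hu \cite{hu} and by Fonseca and Grimus \cite{FG}, who classified the completely fixed mixing matrices from finite groups for Majorana neutrinos. These classifications rest on two $\Z_2$ symmetries in the neutrino sector.

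Here we keep a single $\Z_2$, admit infinite groups, and take up the second question for every column. We reduce it to a finite problem, and we solve it completely for all columns of algebraic degree one or two.

The paper is arranged as follows. Section~\ref{sec:setup} fixes the framework. In section~\ref{sec:order} we bound the roots of unity in terms of the column. Sections~\ref{sec:rat} and~\ref{sec:quad} deal with rational and quadratic columns, and section~\ref{sec:list} lists the latter. We compare with the data in section~\ref{sec:data} and end with some caveats in section~\ref{sec:caveats}.

\section{Residual symmetries and a fixed column}
\label{sec:setup}

We consider Majorana neutrinos in the basis where $M_\ell M_\ell^\dagger$ is diagonal. Let this matrix be invariant under $T=\diag(t_1,t_2,t_3)$ with distinct $t_\alpha$. Let $S^T\mathcal M_\nu S=\mathcal M_\nu$, where $S=2uu^\dagger-1$ and $u$ is a unit vector. Then $u$ is a column of the mixing matrix $U$ \cite{grimus}. By a \emph{column} we mean the unordered triple $x_\alpha=|u_\alpha|^2$, and we require $x_\alpha>0$, as the data do. Our only assumption on the group $G=\langle S,T\rangle$ is that
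\begin{equation}\label{dyck}
T^m=S^2=(ST)^n=1
\end{equation}
for some $m,n\ge1$. Denote the eigenvalues of $ST$ by $\lambda_j$ and put $c_\alpha=2x_\alpha-1$. Then
\begin{equation}\label{main}
c_1t_1+c_2t_2+c_3t_3=\lambda_1+\lambda_2+\lambda_3\equiv a,\qquad
t_1t_2t_3=\lambda_1\lambda_2\lambda_3\equiv\Delta,
\end{equation}
where
\begin{equation}\label{c}
|c_\alpha|<1,\qquad c_1+c_2+c_3=-1 .
\end{equation}
The characteristic polynomial of $ST$ is $z^3-az^2+\Delta\bar az-\Delta$. Hence (\ref{dyck}) is equivalent to solving (\ref{main}) in roots of unity. We identify solutions that differ by a common phase, by complex conjugation or by relabelling. We write $\mu_k$ for the group of $k$-th roots of unity, $\zeta_k=e^{2\pi i/k}$, $\omega=\zeta_3$ and $\varphi=(1+\sqrt5)/2$.

Since $-S$ is a reflection, $G$ is, up to signs, a hypergeometric group. The following theorem is the interlacing criterion of Beukers and Heckman \cite{BH} in our language; see also \cite{parker}. For real $\mathrm{Tr}\,T$, the formula for $x_\alpha$ appears in \cite{hu}.

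\begin{theorem}\label{th:inter}
Two triples of roots of unity with equal products form a solution if and only if the points $t_\alpha$ and $b_j=-\lambda_j$ are distinct and alternate on the unit circle. The column is
\begin{equation}\label{prod}
2x_\alpha=\frac{\prod_j(t_\alpha+\lambda_j)}{t_\alpha\prod_{\beta\ne\alpha}(t_\alpha-t_\beta)} .
\end{equation}
\end{theorem}
\begin{proof}
Since $ST+T$ has rank one,
\[
\frac{\det(z+ST)}{\det(z-T)}=1+2\sum_\alpha\frac{x_\alpha t_\alpha}{z-t_\alpha}=\sum_\alpha x_\alpha\frac{z+t_\alpha}{z-t_\alpha}.
\]
The residues give (\ref{prod}). On the circle, the last sum is $-i$ times a positive combination of cotangents, so it has one zero between consecutive poles. Conversely, define $x_\alpha$ by (\ref{prod}). Evaluating $\prod(z+\lambda_j)/\prod(z-t_\alpha)$ at $z=0$ gives $\sum x_\alpha=1$. This quotient is imaginary on the circle, so the $x_\alpha$ are real. Alternation makes their signs equal.
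\end{proof}

A solution can thus be described by six consecutive arcs $A_1,\dots,A_6$, starting at $t_1$ and measured in units of $2\pi/N$. They obey $A_1+A_3+A_5=A_2+A_4+A_6=N/2$. With $[k]=\sin(\pi k/N)$, we have
\begin{equation}\label{arcs}
x_1=\frac{[A_6]\,[A_1]\,[A_1+A_2+A_3]}{[A_5+A_6]\,[A_1+A_2]} ,
\end{equation}
and $x_2$, $x_3$ follow by shifting the indices by two and four.

The group is finite if and only if alternation survives every Galois conjugation \cite[theorem~4.8]{BH}. By theorem~\ref{th:inter}, this means that all conjugates of the $x_\alpha$ are positive.

\section{The column and the order of the roots of unity}
\label{sec:order}

By (\ref{prod}), the field $K=\Q(x_1,x_2,x_3)$ lies in a cyclotomic field. We call $[K:\Q]$ the \emph{degree} of the column. Let $M$ be the least even integer with $K\subset\Q(\mu_M)$, and put
\[
L=\mathrm{lcm}(M,3).
\]
Let $N$ be the least even integer such that all ratios of the six roots lie in $\mu_N$. Clearly $M$ divides $N$. We now show that $N$ cannot be much larger.

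Write the first equation of (\ref{main}) as $\sum c_\alpha t_\alpha-\sum\lambda_j=0$ and drop the terms with $c_\alpha=0$. A \emph{block} is a minimal vanishing subsum. The next argument is that of Mann \cite{mann}, sharpened by (\ref{c}).

\begin{lemma}\label{lem:block}
All ratios of the roots in a block lie in $\mu_L$. In any minimal vanishing sum of at most four roots with rational coefficients, they lie in $\mu_6$.
\end{lemma}
\begin{proof}
Normalize one root to 1. Let $N'$ be the least multiple of $L$ with all roots in $\mu_{N'}$, and suppose that a prime $p$ divides $N'/L$. Sort the terms into the $p$ cosets of $\mu_{N'/p}$.

If $p^2\mid N'$, the cosets are linearly independent over $\Q(\mu_{N'/p})$. Each partial sum then vanishes, which contradicts the minimality of the block or of $N'$.

Otherwise $p\nmid L$, so $p\ge5$, and the coefficients of $1,\zeta_p,\dots,\zeta_p^{p-1}$ are all equal. As before they are non-zero, so all $p$ cosets are occupied. This is impossible for four terms. For five or six terms, $p=5$ and four cosets contain a single term each. These four terms have equal moduli. But only three terms have modulus 1, and only three have modulus below 1.
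\end{proof}

\begin{theorem}\label{th:order}
After relabelling and setting $t_3=1$, every solution is of one of four kinds.
\begin{enumerate}
\item[(i)] $a=0$. Either $x=\mathrm{BM}$ and $t_1=-t_2$ is an arbitrary non-real root of unity, or no $c_\alpha$ vanishes and $t_\alpha,\lambda_j^3\in\mu_L$.
\item[(ii)] $\lambda_1=-\lambda_2$. No $c_\alpha$ vanishes, and $t_\alpha,\lambda_3,\lambda_1^2\in\mu_L$.
\item[(iii)] $a\neq0$, $t_1=-t_2$ and $c_1=c_2$. Here $\lambda_j,t_1^2\in\mu_L$.
\item[(iv)] None of the above. Then all six roots lie in $\mu_L$.
\end{enumerate}
In particular, if $x\ne\mathrm{BM}$, then $N$ divides $2L$ or $3L$, and the column has finitely many solutions.
\end{theorem}
\begin{proof}
A $t$-term cannot cancel a single $\lambda_j$. Two $t$-terms cancel only if $t_1=-t_2$ and $c_1=c_2$.

In (i) we have $\lambda_j^3=\Delta$. If $c_3=0$, the other two terms cancel and $x=\mathrm{BM}$. Otherwise the three $t$-terms form a block.

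In (ii) we have $\sum c_\alpha t_\alpha=\lambda_3$. If $c_3=0$, then $|c_1|+|c_2|=1$ with $c_1,c_2<0$, and the left side has modulus below 1. So the four terms are non-zero and form a block. In (iii), $c_3t_3=a$ is a block. In both cases the product condition fixes the square of the remaining root.

In (iv), every block contains a $t_\alpha$ and a $\lambda_j$, and a block with only one $t_\alpha$ contains at least two $\lambda_j$. If there is a single block, lemma~\ref{lem:block} applies; when some $c_\alpha=0$, the product condition gives the missing $t_\alpha$. Otherwise the blocks are $c_1t_1+c_2t_2=\lambda_1$ and $c_3t_3=\lambda_2+\lambda_3$. The second implies $\lambda_2\lambda_3=t_3^2$, so that $t_3=t_1t_2/\lambda_1$. This links the two blocks.
\end{proof}

If a prime $p$ divides $L$ exactly once, each $\xi\in\mu_L$ factorizes as $\xi=\xi'\zeta_p^k$ with $\xi'\in\mu_{L/p}$. We call $k \bmod p$ the \emph{class} of $\xi$. Omit the terms that cancel among themselves in (i)--(iii), namely the three $\lambda_j$, the pair $\lambda_{1,2}$ or the pair $t_{1,2}$. Equation (\ref{main}) then reads
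\begin{equation}\label{class}
\sum_{k \bmod p}C_k\,\zeta_p^k=0,\qquad C_k\in F=K(\mu_{L/p}).
\end{equation}

\begin{lemma}\label{lem:cheb}
Let $p\ge5$ divide $M$ exactly once, and put $h=[F(\zeta_p):F]$. Then at least $h+1$ of the $C_k$ are non-zero.
\end{lemma}
\begin{proof}
If all $C_k$ vanish, each block lies in one class. The proof of theorem~\ref{th:order} then gives $p\nmid N$, contradicting $M\mid N$. Conjugating (\ref{class}) over $F$ yields $h$ equations $\sum_kC_k\zeta_p^{kq}=0$. By Chebotarev's theorem \cite{SL}, all minors of the matrix $(\zeta_p^{kq})$ are non-zero. A non-trivial solution therefore has more than $h$ non-zero entries.
\end{proof}

For a column of degree $d$ we have $h\ge(p-1)/d$, while lemma~\ref{lem:cheb} gives $h\le5$. The exponent of a prime in the conductor of an abelian field exceeds its exponent in $d$ by at most one, or by two for $p=2$. Hence
\begin{equation}\label{deg}
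M\ \text{ divides }\ 4d\prod_{3\le p\le5d+1}p .
\end{equation}
Together with theorem~\ref{th:order}, this shows that \emph{there are only finitely many columns of each degree}. For related bounds on general linear relations among roots of unity, see \cite{DZ}.

\section{Rational columns and roots of unity}
\label{sec:rat}

We first record two formulas. If $a=0$, the $c_\alpha$ are proportional to $\sin2\vartheta_\alpha$, where the $\vartheta_\alpha$ are the angles of the triangle $t_1t_2t_3$. This gives
\begin{equation}\label{cot}
x_1=\tfrac14\left(1+\cot\vartheta_2\cot\vartheta_3\right)\quad\text{and cyclic.}
\end{equation}
In case (ii), we can choose labels such that $A_6+A_1=N/2$. Then
\begin{equation}\label{anti}
A_1=A_2+A_4,\qquad A_6=A_3+A_5 .
\end{equation}

\begin{theorem}\label{th:rat}
The rational columns are $\mathrm{TM}_1$, $\mathrm{TM}_2$ and $\mathrm{BM}$. The first two have exactly one solution each.
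\end{theorem}
\begin{proof}
Here $L=6$. In case (iv) the $t_\alpha$ and $b_j$ fill $\mu_6$, which gives TM$_2$ with $a=0$. In (iii), $c_3=a$ would be a non-zero rational integer, contradicting (\ref{c}). In (i), apart from the BM series, only the equilateral and the $(30^\circ,30^\circ,120^\circ)$ triangle remain. By (\ref{cot}), the first gives the same TM$_2$ solution and the second has vanishing entries. In (ii), take units of $2\pi/12$. Then $A_3,A_4$ are even and $A_2+A_3+A_4+A_5=6$. The arcs must be $312213$, which is TM$_1$.
\end{proof}

Up to phases, the groups for TM$_1$ and TM$_2$ are $S_4$ and $A_4$. The result of \cite{grimus} is the TM$_1$ part of this theorem.

\section{Quadratic columns and roots of unity}
\label{sec:quad}

From now on $K=\Q(\sqrt D)$ with square-free $D>1$. Our main result is the following.

\begin{theorem}\label{th:quad}
There are exactly $68$ columns of degree two; they are given in table~\ref{tab:all}. The values $D=2,3,5,6,7,21$ contribute $10,26,27,2,1,2$ columns, respectively, and no other $D$ occurs.
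\end{theorem}

Call a solution \emph{regular} if $\re(t_\alpha/t_\beta)\in K$ for all $\alpha,\beta$. Regular solutions are enumerated in section~\ref{sec:list}. The main work is to show that there are almost no others.

\begin{proposition}\label{prop}
A solution of degree two is regular, or it is one of
\begin{align*}
X_1:&\quad \text{arcs }(18,3,11,19,1,8), & x&=\left(\tfrac{1+\sqrt5}4,\tfrac{3-\sqrt5}8,\tfrac{3-\sqrt5}8\right),\\
X_2:&\quad \text{arcs }(2,4,1,4,9,4), & x&=\left(\tfrac{\sqrt2}2,\tfrac{2-\sqrt2}4,\tfrac{2-\sqrt2}4\right).
\end{align*}
\end{proposition}

The proof fills the rest of this section. Write $c_\alpha=r_\alpha+v_\alpha\sqrt D$ with rational $r_\alpha,v_\alpha$. Then $\sum r_\alpha=-1$, $\sum v_\alpha=0$, and at least two $v_\alpha$ are non-zero. We use four simple facts.
\begin{itemize}
\item[(F1)] Not all $c_\alpha$ lie in $\Q\cup\Q\sqrt D$. Otherwise the irrational ones would sum to zero, and the rational part of $\sum c_\alpha=-1$ would violate (\ref{c}).
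\item[(F2)] If three roots of unity obey a linear relation with non-zero coefficients in $K$, their ratios have real parts in $K$, by the law of cosines. Also, a solution is regular if all $t_\alpha/t_\beta$ lie in $K(\xi)$ for a root of unity $\xi$ with $\re\xi\in K$.
\item[(F3)] By (\ref{prod}), $(1+c_\alpha)\prod_{\beta\neq\alpha}(t_\alpha-t_\beta)$ is an algebraic integer. For a root of unity $\xi\ne1$, the number $1-\xi$ is a unit unless $\xi$ has prime-power order $p^k$. In that case its valuation is $1/(p^k-p^{k-1})$ times that of $p$.
\item[(F4)] If $t_1=-t_2$ and $\lambda_3=t_3$, the solution is regular. Indeed $\lambda_1\lambda_2=-t_1^2$, so $(\lambda_1+\lambda_2)/t_1=c_1-c_2+(c_3-1)t_3/t_1$ is imaginary.
\end{itemize}
We also need the following theorem of Conway and Jones \cite[theorem~7]{CJ}. Take at most three distinct rational multiples of $\pi$ in $(0,\pi/2)$. Suppose that a rational combination of their cosines is rational, and that no proper subset has this property. Then the relation is proportional to one of
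\begin{equation}\label{CJ}
\cos\tfrac\pi3=\tfrac12,\qquad \cos\tfrac\pi5-\cos\tfrac{2\pi}5=\tfrac12,\qquad
\cos(\tfrac\pi3-\theta)+\cos(\tfrac\pi3+\theta)=\cos\theta,
\end{equation}
or to one of three relations in which three cosines with coefficients $\pm1$ add up to $1/2$.

\subsection{Cases (i) and (iii)}

Case (i) is regular by (F2). In case (iii), with $t_3=1$, the trace $a=c_3$ is real and generates $K$, and $t_1^2=-\lambda_1\lambda_2\lambda_3$. The imaginary parts of the $\lambda_j$ sum to zero, so (\ref{CJ}) leaves three possibilities.
\begin{itemize}
\item One $\lambda_j$ is real. It equals 1, since $\lambda_j\neq-t_3$, and the other two are complex conjugates. Then $t_1=\pm i$, which is regular.
\item The imaginary parts have moduli $\cos36^\circ$, $\cos72^\circ$, $1/2$. Then $a=\pm\cos18^\circ\pm\cos54^\circ\pm\sqrt3/2$. The first two terms together generate a cyclic quartic field, which is not contained in $K(\sqrt3)$. This is impossible.
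\item The $\lambda_j$ arise from an equilateral triple by replacements $\lambda\to-\bar\lambda$. As $a\ne0$, they are $(w\omega,w\omega^2,-\bar w)$, so $c_3=-2\re w$ and $t_1^2=w$. Since $c_3$ is quadratic and $|c_3|<1$, we get $w=\pm\zeta_5$ up to conjugation. The upper sign is regular, and the lower sign is $X_1$.
\end{itemize}
Only cases (ii) and (iv) remain.

\subsection{$D\not\equiv1 \bmod 4$}

Here $4\mid L$. The automorphism $\xi\to\xi^{1+L/2}$, familiar from \cite{BS}, changes the sign of $\sqrt D$. It fixes the \emph{even} roots, those in $\mu_{L/2}$, and changes the sign of the \emph{odd} ones. Multiplying all roots by an odd one reverses all parities. So we may assume that $\lambda_3$ is even in case (ii), and that $\lambda_1,\lambda_2$ are even in case (iv). The odd part of (\ref{main}) is
\begin{equation}\label{odd}
\sum_\alpha g_\alpha t_\alpha=\begin{cases}0,&\lambda_3\text{ even},\\ \lambda_3,&\lambda_3\text{ odd},\end{cases}
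\qquad
g_\alpha=\begin{cases}v_\alpha\sqrt D,&t_\alpha\text{ even},\\ r_\alpha,&t_\alpha\text{ odd}.\end{cases}
\end{equation}
By (F1), $g\ne0$. In case (iv), the product condition shows that the number of odd $t_\alpha$ is odd exactly when $\lambda_3$ is odd.

\paragraph{$\lambda_3$ even.}
If no $g_\alpha$ vanishes, (F2) applies. Otherwise $t_1=-t_2$, $g_1=g_2\ne0$ and $g_3=0$. In case (ii), (F2) then applies to $(c_1-c_2)t_1+c_3t_3=\lambda_3$.

In case (iv), $t_1$ and $t_2$ have equal parity, so $t_3$ is even and $v_3=0$. Hence $v_1=-v_2\neq0$, which forces $r_1=r_2$. Unless $t_1=\pm it_3$, which is regular, (F3) makes the rational number $c_3$ an integer, so $c_3=0$. Then $|a|^2=(c_1-c_2)^2=4Dv_1^2$ is a positive integer. But $c_1,c_2<0$ gives $|c_1-c_2|<1$, a contradiction.

\paragraph{$\lambda_3$ and all $t_\alpha$ odd.}
Now $b_3=\sum(-r_\alpha)t_\alpha$ is an affine relation among four distinct points of a circle. No three of them are collinear, so no $r_\alpha$ vanishes. If the relation is minimal, the ratios lie in $\mu_6$ by lemma~\ref{lem:block}. Otherwise it splits into two pairs, and (F4) applies.

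\paragraph{$\lambda_3$ and only $t_3$ odd.}
The two parts of (\ref{main}) are
\begin{equation}\label{two}
\lambda_3=r_3t_3+\sqrt D\,(v_1t_1+v_2t_2),\qquad
\lambda_1+\lambda_2=r_1t_1+r_2t_2+v_3\sqrt D\,t_3 .
\end{equation}
The identity $\lambda_3(\lambda_1+\lambda_2)=\Delta(\bar\lambda_1+\bar\lambda_2)$ becomes
\begin{equation}\label{conic}
\lambda_3\,(r_1t_1+r_2t_2+v_3\sqrt D\,t_3)=(r_1t_2+r_2t_1)\,t_3+v_3\sqrt D\,t_1t_2 .
\end{equation}

Suppose $r_3=0$. Then $v_1v_2\ne0$ and $t_1\ne-t_2$, since otherwise $|\lambda_3|=1$ would make $\sqrt D$ rational. By (F2), $\re(t_1/t_2)\in K$. Equation (\ref{conic}) is linear in $t_3$, with coefficient $(Dv_1v_3-r_2)t_1+(Dv_2v_3-r_1)t_2$. The two brackets sum to $1-Dv_3^2\ne0$, so this coefficient is non-zero. Hence $t_3/t_2\in K(t_1/t_2)$, and the solution is regular.

Suppose $r_3\ne0$ and $v_2=0$; the case $v_1=0$ is the same. By (F2), $\re(t_1/t_3)\in K$. Equation (\ref{conic}) is linear in $t_2$, with coefficient $(1+r_2)(\lambda_3+t_3)\neq0$. Again the solution is regular.

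Finally let $r_3v_1v_2\ne0$. Put $t_2=1$, $w=t_1$ and $z=\lambda_3/t_3$, so that
\begin{equation}\label{zw}
(z-r_3)\,t_3=\sqrt D\,(v_1w+v_2).
\end{equation}
If both sides vanish, (F4) applies, so assume that they do not. Taking moduli gives
\[
1+r_3^2-2r_3\re z=D\,(v_1^2+v_2^2+2v_1v_2\re w).
\]
If $\re z$ and $\re w$ are irrational, (\ref{CJ}) leaves two options. The first is $\re z=\epsilon\,\re w$ with $\epsilon=\pm1$. It gives $(1\pm r_3)^2=D(v_1\mp\epsilon v_2)^2$ for both signs, hence $r_3=1$ and $r_3=-1$ at once. The second is $z,w\in\mu_{10}$. Then (\ref{zw}) gives $t_3\in\mu_{20}$ and $\sqrt D\in\Q(\mu_{20})$, that is, $D=5$. Both options are excluded, so $z,w\in\mu_4\cup\mu_6$.

If both lie in $\mu_4$, or both lie in $\mu_6$, or $D=3$, then (\ref{zw}) and (F2) show regularity. Otherwise one of them is $\pm i$, the other has order 3 or 6, and $t_3\in\mu_{24}\setminus\mu_{12}$. Dividing (\ref{zw}) by its complex conjugate writes $t_3^2\in\mu_{12}\setminus\mu_6$ as a product of unimodular numbers from $\Q(i)$ and $\Q(\omega)$. As these fields meet in $\Q$, the factor from $\Q(i)$ is $\pm i$. Thus $r_3=\pm1$ if $z=\pm i$, and $v_1=\pm v_2$ if $w=\pm i$. Moreover,
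\begin{equation}\label{ll}
\lambda_1+\lambda_2=r_1w+r_2+v_3D\,\frac{v_1w+v_2}{z-r_3},\qquad \lambda_1\lambda_2=w\bar z .
\end{equation}
\begin{itemize}
\item Let $z=\pm i$, so that $D|v_1w+v_2|^2=2$. The sum (\ref{ll}) lies in $\Z[\omega]+i\Z[\omega]$, and the coefficient of $i$ has norm $Dv_3^2/2$. From $|c_3|<1$ we have $0<Dv_3^2<4$. Therefore $D=2$ and $(v_1+v_2)^2=1=|v_1w+v_2|^2$. This contradicts $v_1v_2\neq0$.
\item Let $w=\pm i$ and $v_1=-v_2$. Then $\lambda_1+\lambda_2$ is a non-zero element of $\Q(i)$, so $\lambda_1\lambda_2\in\Q(i)$. This contradicts (\ref{ll}).
\item Let $w=\pm i$ and $v_1=v_2$. Then $(\lambda_1+\lambda_2)/(1+w)=Y-\bar z$, where $Y=r_3+(r_1w+r_2)/(1+w)\in\Q(i)$. By (\ref{ll}), this number is $\bar z$ times its conjugate. So $Y+1=\bar z(\bar Y+1)$, which forces $Y=-1$. It follows that $r_1=r_2=0$, $r_3=-1$ and $2Dv_1^2=|1+z|^2$. Now $|c_3|<1$ requires $z=\omega^{\pm1}$ and $v_1\sqrt D=-1/\sqrt2$. This is $X_2$.
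\end{itemize}

\subsection{$D\equiv1\bmod4$ and $D\ne5$}

By (\ref{deg}), all prime factors of $D$ are at most 11, so $p=7$ or $p=11$ divides $D$. In lemma~\ref{lem:cheb} we have $h=(p-1)/2$.

Suppose that $p=11$, or that $p=7$ and we are in case (ii). There are at most $h+1$ terms, so there are exactly $h+1$, each in its own class. The $h$ conjugate equations fix the $C_k$ up to a common factor. They are permuted by the Galois group of $\Q(\zeta_p)$ over $\Q(\sqrt{-p})$, so the ratios $C_k/C_l$ lie in $\Q(\sqrt{-p})$. Hence all $c_\alpha^2$ are rational, contradicting (F1).

This leaves case (iv) with $p=7$ and $D=21$ or $105$. Let $k_\alpha$ and $l_j$ be the classes of $t_\alpha$ and $\lambda_j$; then $\sum k_\alpha=\sum l_j$. Let $\Lambda_k$ be the sum of the $\lambda_j'$ in class $k$. With the Legendre symbol $\chi$ modulo 7, write $\sqrt D=\gamma\sum_k\chi(k)\zeta_7^k$, where $\gamma^2=-3$ or $-15$. Put $B_\alpha=\gamma v_\alpha t'_\alpha$. Equation (\ref{main}) says that
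\begin{equation}\label{Phi}
\sum_\alpha B_\alpha\,\chi(k-k_\alpha)+\sum_{\alpha:\,k_\alpha=k}r_\alpha t'_\alpha-\Lambda_k
\quad\text{is independent of } k.
\end{equation}
If $t_\alpha$ shares its class with no other $t_\beta$, the denominator in (F3) has valuation at most $1/3$ at 7 and is a unit elsewhere. So $c_\alpha$ is an algebraic integer and $2v_\alpha\in\Z$. Therefore $B_\alpha=0$ or $|2B_\alpha|\ge\sqrt3$. Changing the common phase and the choice of $\zeta_7$ acts on the classes by affine maps. This leaves four patterns $(k_1,k_2,k_3)$.

\emph{Pattern $(1,2,4)$.} From (\ref{Phi}), $4B_1=\Lambda_3+\Lambda_5-\Lambda_0-\Lambda_6$, and similarly for $B_2$ and $B_3$. Thus $|4B_\alpha|\le3<2\sqrt3$, and all $v_\alpha$ vanish. This is impossible.

\emph{Pattern $(0,1,6)$.} Here $2B_1=\Lambda_2-\Lambda_5$, $2B_2=\Lambda_2-\Lambda_4$ and $2B_3=\Lambda_3-\Lambda_5$. A non-zero $B_\alpha$ needs at least two $\lambda_j$ in its two classes, so $B_2B_3=0$. By the symmetry $k\to-k$, we may take $B_3=0$ and $B_1B_2\ne0$. Classes 3 and 5 then hold at most one $\lambda_j$, and $\Lambda_3=\Lambda_5$ shows that both are empty. So class 2 holds two $\lambda_j$. But $\sum l_j=0$ puts the third into class 3, a contradiction.

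\emph{Patterns $(0,0,1)$ and $(0,0,0)$.} In the first, $2B_3=\Lambda_2-\Lambda_4=\Lambda_3-\Lambda_6$. This forces $B_3=0$, and so the integer $c_3$ vanishes. In both patterns, therefore, $B\chi(k)-\Lambda_k$ is constant for $k\ne0$, where $B=\sum B_\alpha$. We have $B\neq0$, because $\sum v_\alpha=0$ and the $t_\alpha$ are distinct and not collinear. Hence $\lambda=\eta(\zeta_7,\zeta_7^2,\zeta_7^4)$ for a suitable choice of $\zeta_7$. Since $\sum l_j=0$, only the pattern $(0,0,0)$ survives.

For $D=21$ we now have $t_\alpha\in\mu_6$, which is regular. For $D=105$, equation (\ref{Phi}) gives
\[
\sum r_\alpha t_\alpha=-\eta/2,\qquad 2\gamma\sum v_\alpha t_\alpha=\eta,\qquad t_\alpha,\eta\in\mu_{30}.
\]
Sort these roots into classes modulo 5. The first relation has at most four terms, so it holds class by class. If the $t_\alpha$ lay in three different classes, two $r_\alpha$ would vanish and the third, being $-1$, could not cancel $\eta/2$. So they lie in at most two classes. The second relation then expresses $\sqrt5\,\eta$ through two classes, with coefficients in $\Q(\omega)$. This is impossible, because adding a constant to the Gauss sum coefficients $(0,1,-1,-1,1)$ leaves at least three of them non-zero.

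\subsection{$D=5$}

Here $L=30$. We use classes modulo 3, so that $t'_\alpha,\lambda'_j\in\mu_{10}$, and (\ref{class}) becomes $C_0=C_1=C_2$. If the $t_\alpha$ lie in one class, or if the $t'_\alpha$ agree up to sign, the solution is regular. Up to equivalence, the other class patterns of the $t_\alpha$ are $(0,0,1)$ and $(0,1,2)$. We shall use that a proper triangle whose angles are multiples of $36^\circ$, and whose strictly longest side is 1, has two sides $1/\varphi$.

\paragraph{Case (ii).}
For the pattern $(0,0,1)$, class 2 is either empty or contains $\lambda_3$. Both options contradict $0<|c_3|<1$. For the pattern $(0,1,2)$, let $\lambda_3$ share the class of $t_3$. Then $c_1t_1'=c_2t_2'$, so $c_1=c_2$ by (\ref{c}), and we can set $t_1'=t_2'=1$. Now $c_3t'_3-\lambda'_3=c_1$. If $t_3'\ne\pm1$, this triangle gives $|c_1|=|c_3|=1/\varphi$, contradicting $2c_1+c_3=-1$.

\paragraph{Case (iv), pattern $(0,0,1)$.}
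The product condition allows three class patterns for the $\lambda_j$.
\begin{itemize}
\item $(0,0,1)$. Class 2 is empty, so $c_3t_3=\lambda_3$. This is impossible.
\item $(0,2,2)$. Set $t'_3=1$. Then $\lambda'_2+\lambda'_3=-c_3\neq0$, so $\lambda_2'\lambda_3'=1$ and $\lambda'_1=t'_1t'_2$. Also $c_1t'_1+c_2t'_2-t_1't_2'=c_3$. Adding $t'_1t'_2$ times the conjugate equation gives $(1+c_3)(1+t'_1)(1+t'_2)=0$. So $\lambda_1$ equals $-t_1$ or $-t_2$, contradicting theorem~\ref{th:inter}.
\item $(1,1,2)$. Set $\lambda'_3=-1$. Then $c_1t'_1+c_2t'_2=1$ and $c_3t'_3=1+\lambda'_1+\lambda'_2$. If the first relation is a proper triangle, then $c_1=c_2=-1/\varphi$ and $c_3=\sqrt5-2$. The Galois conjugate of $c_3$ then has modulus above 3, contradicting the second relation. Otherwise $t'_1=-t'_2=\pm1$ and $t'_3=\lambda'_1\lambda'_2$. Then $1+c_3=(1+\bar\lambda'_1)(1+\bar\lambda'_2)$ is positive, which forces $t'_3=1$. This is regular.
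\end{itemize}

\paragraph{Case (iv), pattern $(0,1,2)$.}
The $\lambda_j$ lie either in one class or in three different classes.

Suppose first that they all lie in the class of $t_3$, which we take to be 0. As above, $c_1=c_2\neq0$ and $t'_1=t'_2=1$. Thus $a=c_3t_3-c_1$ and $\Delta=t_3$. The characteristic polynomial at $\mp1$ gives
\[
\textstyle\prod_j(1+\lambda_j)=-3c_1(1+t_3),\qquad \prod_j(1-\lambda_j)=-c_1(1-t_3).
\]
If $t_3\neq\pm1$, then $(1-t_3)\prod(1+\lambda_j)$ is non-zero and divisible by 3. This is impossible for tenth roots of unity, by (F3).

Suppose finally that $\lambda_\alpha$ shares the class of $t_\alpha$ for each $\alpha$, so that
\begin{equation}\label{diff}
c_\alpha t'_\alpha-c_\beta t'_\beta=\lambda'_\alpha-\lambda'_\beta .
\end{equation}
If the solution is not regular, each $\alpha$ has a $\beta$ with $t'_\beta\ne\pm t'_\alpha$. The denominator in (F3) then contains at most one factor $\sqrt{-3}$ and is otherwise a unit. As 3 is unramified in $K$, we get $c_\alpha\in\Z[\varphi]$. The Galois conjugate of (\ref{diff}) bounds the conjugate of $c_\alpha$ by $2/\sin36^\circ<3.41$. Hence $|2v_\alpha|\sqrt5<4.41$, and $c_\alpha\in\{0,\pm\varphi^{-1},\pm\varphi^{-2}\}$. The only such triple with sum $-1$ is $(0,-\varphi^{-1},-\varphi^{-2})$. Then (\ref{diff}) makes $\varphi^{-2}$ the modulus of a difference of two roots of unity, although its conjugate $\varphi^2$ exceeds 2. This contradiction completes the proof of proposition~\ref{prop}. \qed

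\section{The list of quadratic columns}
\label{sec:list}

Take a regular solution with $t_1=1$. The real parts of $t_2$, $t_3$ and $t_2/t_3$ lie in $K$, so $E=K(t_2,t_3)$ is a quadratic extension of $K$. Let $\mu_R$ be its group of roots of unity. Either $R=8,10,12$ and $E=\Q(\mu_R)$, or $R=4,6$ and $E=K(i),K(\omega)$. The characteristic polynomial of $ST$ has coefficients in $E$. Conversely, this property implies $x_\alpha\in E\cap\mathbb R=K$. We sort the solutions by the Galois orbits of the $\lambda_j$ over $E$.

\emph{An orbit of length three.} If $\mu_R$ and $\lambda_1$ generate $\mu_k$, then $[\Q(\mu_k):\Q(\mu_R)]$ is 3 or 6. This leaves $k=3R$, which gives $a=0$, and $k=7R$. In the latter case $\lambda=\eta(\zeta_7,\zeta_7^2,\zeta_7^4)$ up to conjugation, with $\eta\in\mu_R$ and $(R,D)=(4,7)$ or $(6,21)$.

\emph{An orbit of length two with non-zero sum.} Write it as $\eta e^{\pm i\theta}$ and put $y=2\cos\theta$. Then $\eta^2\in\mu_R$, $y\eta\in E$, $y^2\in K$ and $e^{2i\theta}\notin E$.
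\begin{itemize}
\item For $R=8,10,12$, the root $e^{2i\theta}$ must have order 3, 4 or 6. The condition $y\in\Q(\mu_{2R})$ leaves only $y=\pm1$ with $R=8,10$.
\item For $R=4,6$ and $\eta\in\mu_R$, the number $y\in K$ must be irrational, or else the column is rational. So $y=\pm\varphi^{\pm1}$, or $y=\pm\sqrt2$ with $R=6$.
\item For $R=4,6$ and $\eta\notin\mu_R$, the number $y^2/2$ or $y^2/3$, respectively, is a square in $K$. The candidates for $y^2$ are $1$, $2$, $3$, $2\pm\sqrt2$, $2\pm\sqrt3$, $(3\pm\sqrt5)/2$ and $(5\pm\sqrt5)/2$. Only $D=6$ survives, with $y^2=3$ for $R=4$ and $y^2=2$ for $R=6$.
\end{itemize}

In all other cases with $R=4,6$, the trace lies in $\Q(\mu_R)$ and the column is rational. We arrive at five types.

\textbf{I.} All roots lie in $\mu_R$, with $R=8,10,12$. We take all arcs with $N=R$, up to the six relabellings of the circle. This gives $3$, $9$ and $22$ solutions. Three of the last group are rational: $222222$, $312213$ and $213312$.

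\textbf{II.} $\lambda_1=-\lambda_2\notin\mu_R$, with $R=8,10,12$. The arcs have $N=2R$ and obey (\ref{anti}), with $A_3,A_4$ even and $A_2,A_5$ odd. This gives $2$, $6$ and $10$ solutions.

\textbf{III.} $a=0$, with $R=8,10,12$. By (\ref{cot}), any two angles $\vartheta_\alpha$ must differ by less than $90^\circ$. Right and equilateral triangles give rational columns. Seven triangles remain, which we label by $R\vartheta_\alpha/\pi$.

\textbf{IV.} $b_{1,2}=\omega^{\pm1}$ and $t_\alpha=\zeta_R^{n_\alpha}$ after a change of phase, with $R=8,10$ and $a\ne0$. Up to conjugation, alternation means
\[
R/2\le n_1<2R/3,\qquad -R/3<n_2<n_1+n_2+n_3-R/2<n_3<R/3 .
\]
This gives $3$ and $9$ solutions, which we label by $(n_1,n_2,n_3)$.

\textbf{V.} $R=4,6$. For $R=6$, the eigenvalues of $T$ are $(1,\omega,\omega^2)$, $(1,\zeta_6,\bar\zeta_6)$ or $(1,-1,\zeta_6)$. With $\rho\in\mu_3$, the possible traces are
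\[
a=\rho\,(y+\Delta),\qquad a=\rho\,(\pm i\sqrt2-\Delta),\qquad a=\rho\,(-1\pm i\sqrt7)/2,
\]
where $y=\pm\sqrt2,\pm\varphi^{\pm1}$ and the last form requires $\Delta=1$. For $R=4$ the eigenvalues are $(1,i,-i)$, so $|\re a|<1$. This excludes $D=6$ and leaves $a=1+y$ with $y=-\varphi^{\pm1}$, and $a=(-1\pm i\sqrt7)/2$. The $x_\alpha$ are the barycentric coordinates of $(a+\sum t_\alpha)/2$ in the triangle $t_1t_2t_3$. The columns with positive entries are
\begin{align*}
(1,\omega,\omega^2):&\ \left(\tfrac{2+y}3,\tfrac{1-y}6,\tfrac{1-y}6\right),\ y=-\sqrt2,-\varphi,\pm\varphi^{-1};\quad \left(\tfrac16,\tfrac{5+\sqrt{21}}{12},\tfrac{5-\sqrt{21}}{12}\right);\\
(1,\zeta_6,\bar\zeta_6):&\ \left(2+y,-\tfrac{1+y}2,-\tfrac{1+y}2\right),\ y=-\sqrt2,-\varphi;\quad \left(\tfrac{5-\sqrt{21}}4,\tfrac{\sqrt{21}}6,\tfrac{\sqrt{21}-3}{12}\right);\\
(1,-1,\zeta_6):&\ \left(\tfrac{2-y}2,\tfrac{y+1}4,\tfrac{y-1}4\right),\ y=\sqrt2,\varphi;\quad \left(\tfrac{\sqrt6}4,\tfrac{\sqrt6}{12},\tfrac{3-\sqrt6}3\right);\quad \left(\tfrac{\sqrt6}6,\tfrac{3+\sqrt6}{12},\tfrac{3-\sqrt6}4\right);\\
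(1,i,-i):&\ \left(\tfrac{2+y}2,-\tfrac y4,-\tfrac y4\right),\ y=-\varphi^{\pm1};\quad \left(\tfrac14,\tfrac{3+\sqrt7}8,\tfrac{3-\sqrt7}8\right).
\end{align*}

Table~\ref{tab:all} collects all these solutions. Types I to V contribute $30$, $16$, $0$, $10$ and $10$ new columns, respectively. Adding $X_1$ and $X_2$ gives 68, which proves theorem~\ref{th:quad}.

\begin{table}[p]
\centering\small
\begin{tabular}{l|ll|ll|ll}
\hline
I, $D=2$ &211112&586 207 207&221111&354 354 293&211211&414 414 172\\ \hline
I, $D=5$ &311113&724 138 138&331111&362 362 276&311311&447 447 106\\
&122221&427 427 146&112222&382 309 309&122122&528 236 236\\
&311212&618 264 118&321112&559 250 191&321211&405 382 214\\ \hline
I, $D=3$ &114411&366 366 268&123321&433 433 134&132231&455 455 089\\
&141141&464 464 072&231132&366 366 268*&321123&536 232 232\\
&411114&804 098 098&242121&592 250 158&232221&423 394 183\\
&232122&500 289 211&411213&732 183 085&411312&634 289 077\\
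&421113&683 183 134&421311&433 423 144&431112&549 268 183\\
&431211&402 366 232&332211&394 317 289&322113&577 317 106\\
&312312&577 268 155&&&&\\ \hline
II, $D=2$&312235&604 250 146&314215&707 207 086&&\\ \hline
II, $D=5$&312257&585 276 138&532235&553 224 224&314237&655 191 155\\
&534215&618 309 073&316217&724 224 053&514415&764 118 118\\ \hline
II, $D=3$&312279&577 289 134&532257&539 250 211&314259&634 183 183\\
&534237&577 289 134*&754215&592 342 067&316239&683 211 106\\
&536217&622 333 045&514437&683 211 106*&318219&732 232 036\\
&516417&789 134 077&&&&\\ \hline
III, $D=2$&233&354 354 293*&&&&\\
III, $D=5$&226&724 138 138*&244&362 362 276*&334&382 309 309*\\
III, $D=3$&237&683 183 134*&255&366 366 268*&345&394 317 289*\\ \hline
IV, $D=2$&$4,-1,2$&500 354 146&$5,-2,0$&439 354 207&$5,-2,2$&604 293 104\\ \hline
IV, $D=5$&$5,-1,2$&500 309 191&$5,-1,3$&585 362 053&$5,-2,3$&500 405 095\\
&$6,-2,0$&415 362 224&$6,-2,2$&585 276 138*&$6,-2,3$&655 309 036\\
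&$6,-3,0$&573 309 118&$6,-3,1$&405 405 191&$6,-3,3$&618 309 073*\\ \hline
V, $(1,\omega,\omega^2)$&$D=2$&402 402 195&$D=5$&436 436 127&$D=5$&461 270 270\\
&$D=5$&873 064 064&$D=21$&798 167 035&&\\
V, $(1,\zeta_6,\bar\zeta_6)$&$D=2$&586 207 207*&$D=5$&382 309 309*&$D=21$&764 132 104\\
V, $(1,-1,\zeta_6)$&$D=2$&604 293 104*&$D=5$&655 191 155*&$D=6$&612 204 184\\
&$D=6$&454 408 138&&&&\\
V, $(1,i,-i)$&$D=5$&405 405 191*&$D=5$&691 155 155&$D=7$&706 250 044\\ \hline
Not regular&$X_1$&809 095 095&$X_2$&707 146 146&&\\ \hline
\end{tabular}
\caption{All solutions of degree two. Each label is followed by $1000\,x_\alpha$, rounded and in decreasing order. Types I and II are labelled by their arcs $A_1\dots A_6$. Exact values follow from (\ref{prod}), (\ref{arcs}) or (\ref{cot}). An asterisk marks a column that has already occurred.}
\label{tab:all}
\end{table}

\section{Fixed columns and the data}
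\label{sec:data}

We adopt the $3\sigma$ range $0.284\le s_{12}^2\le0.323$ of JUNO. We also require $0.020\le s_{13}^2\le0.024$ and $0.4\le s_{23}^2\le0.6$, and we leave $\delta$ free. Then
\[
0.660<|U_{e1}|^2<0.702,\qquad 0.277<|U_{e2}|^2<0.3166,\qquad |U_{e3}|^2\le0.024 .
\]
No entry of table~\ref{tab:all} is small enough for the third column of $U$. Three columns have an entry in the first window. The entries in the second window are $0.289$, $0.293$ and $0.309$. For these values,
\[
|U_{\mu2}|,\ |U_{\tau2}|\le\sqrt{0.6}\,c_{12}+\sqrt{0.4}\,s_{12}s_{13}<1/\sqrt2 ,
\]
which removes all but three columns. The six candidates are shown in table~\ref{tab:fit}.

Each candidate also fixes $\cos\delta$ through one of the identities
\begin{align*}
|U_{\mu1}|^2-|U_{\tau1}|^2&=(s_{12}^2-c_{12}^2s_{13}^2)\cos2\theta_{23}+s_{13}\sin2\theta_{12}\sin2\theta_{23}\cos\delta,\\
|U_{\mu2}|^2-|U_{\tau2}|^2&=(c_{12}^2-s_{12}^2s_{13}^2)\cos2\theta_{23}-s_{13}\sin2\theta_{12}\sin2\theta_{23}\cos\delta .
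\end{align*}
All six give $|\cos\delta|<1$ at $\theta_{23}=45^\circ$. Therefore, \emph{within these ranges, the columns of degree at most two that fit the data are $\mathrm{TM}_1$ and exactly six others.}

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{cccccc}
\hline
column of $U$&$(x_e,x_\mu,x_\tau)$&$(m,n)$&$s_{12}^2$&pull&$|\cos\delta|$\\ \hline
1&$\left(\frac{1+\sqrt3}4,\frac{\sqrt3-1}4,\frac{2-\sqrt3}2\right)$&$(12,3)$&0.3016&$-0.3$&0.36\\
1&$\left(\frac{1+\sqrt3}4,\frac{3-\sqrt3}6,\frac{3-\sqrt3}{12}\right)$&$(6,24)$&0.3016&$-0.3$&0.78\\
1&$\left(\frac{5-\sqrt5}4,\frac{\sqrt5-1}8,\frac{\sqrt5-1}8\right)$&$(4,10)$&0.2935&$-1.6$&0\\
2&$\left(\frac{2-\sqrt2}2,\frac{\sqrt2}4,\frac{\sqrt2}4\right)$&$(8,3)$&0.2995&$-0.6$&0\\
2&$\left(\frac{\sqrt3}6,\frac{3-\sqrt3}4,\frac{3+\sqrt3}{12}\right)$&$(12,3)$&0.2952&$-1.3$&0.57\\
2&$\left(\frac{\sqrt5-1}4,\frac{\sqrt5-1}4,\frac{3-\sqrt5}2\right)$&$(10,3)$&0.3160&$+1.9$&0.53\\ \hline
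1&TM$_1$&$(3,4)$&0.3183&$+2.3$&0\\ \hline
\end{tabular}
\caption{The viable columns of degree at most two, up to $\mu\leftrightarrow\tau$. The pair $(m,n)$ gives the orders of $T$ and $ST$, up to phases, for one solution. We use $s_{13}^2=0.022$, and $\theta_{23}=45^\circ$ for $\cos\delta$. The pull is the distance from the JUNO value in standard deviations.}
\label{tab:fit}
\end{table}

The sixth column was noticed in \cite{HS}, with $(m,n)=(6,5)$. The third and fourth are special values of the real-trace formula given there. We have not found any of the first five singled out in the literature.

The fourth column has a particularly simple realization. With $T=\diag(1,i,-i)$ one finds $\mathrm{Tr}\,ST=1-\sqrt2$, so that $T^4=S^2=(ST)^8=1$. It predicts $s_{12}^2c_{13}^2=1-1/\sqrt2$.

\section{Residual symmetries of finite order and caveats}
\label{sec:caveats}

By theorem~\ref{th:inter}, the columns allowed by (\ref{dyck}) are dense. Finite order alone is thus not predictive. It becomes so once the degree of the column is bounded, and such a bound is a criterion of simplicity, not a consequence of symmetry. In degree three and higher, (\ref{deg}) and theorem~\ref{th:order} leave a finite problem, which we have not solved.

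Each of the six viable quadratic columns has a negative Galois conjugate, so its group is infinite. A Lagrangian on whose fields such a group acts by unitary matrices is also invariant under its closure, which is a continuous group. A model therefore needs a non-linear action, as in modular flavour symmetry. In this respect it is notable that four of the six columns occur with $(ST)^3\propto1$, that is, in representations of the modular group. We have not constructed a model. Our results concern exact residual symmetries of the mass matrices, and they say nothing about vacuum alignment or corrections to it.

\end{document}
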